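\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,microtype}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\sA{\mathscr A}
\newcommand\ba{\mathbf a}
\newcommand\bb{\mathbf b}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal remainders for unstable curves]{Optimal remainders in the equidistribution of unstable curves for pseudo-Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of the remainder in Forni's cohomological expansion of the integrals of $1$-forms along unstable curves of length $L$ of a pseudo-Anosov map. Let $J\geq0$ be the size of the largest neutral Jordan block of the action on cohomology. The remainder is always $O((\log L)^{J+1})$. In every topological conjugacy class this order is attained, by a $C^\infty$ form, for a diffeomorphism of class $C^r$ for all $r<2$. For uniformly hyperbolic maps, linear or not, the exact order is $(\log L)^{J+1/2}$ for $C^1$ forms and $(\log L)^J$ for $C^s$ forms with $s>1$. In the latter case the remainder becomes bounded once neutral terms are included, and we solve the cohomological equation.
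\end{abstract}

\maketitle

\section{Introduction}

In this note we find the size of the remainder in the expansion, due to G.~Forni \cite{Fo}, of the integrals of $1$-forms along long unstable curves of a pseudo-Anosov map. Let $J$ be the size of the largest Jordan block with eigenvalue of modulus one for the action of the map on cohomology, with $J=0$ if there is no such eigenvalue. For curves of length $L$ and forms of class $C^1$, the remainder in \cite[Theorem 1.1]{Fo} is $O((\log L)^{\max(J,1)+1})$. Remark 1.6 of that paper suggests that a bounded remainder may be possible in class $C^{1+\alpha}$. We prove that the best bound valid throughout a topological conjugacy class is $(\log L)^{J+1}$, even for $C^\infty$ forms. For uniformly hyperbolic maps the exponent drops to exactly $J+1/2$ in class $C^1$, and the suggestion of \cite{Fo} is correct.

The construction of the main term, and the idea of renormalizing closed curves, come from \cite{Fo}. We write the remainder as the boundary of a Birkhoff sum, of length about $\log L$, for the inverse map. Its size is then decided by the statistics of backward orbits with respect to area. The earlier sharper bounds that we know of concern the torus or linear maps, and are discussed in Remarks \ref{rem:torus} and \ref{rem:linear}.

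\medskip

Let $A_0$ be a linear pseudo-Anosov map of a translation surface (a linear Anosov map in genus one), with derivative $\operatorname{diag}(\lambda,\lambda^{-1})$, $\lambda>1$, and fixed singularities. Let $M$ be a closed smooth surface with a Riemannian metric and normalized area $m$, and let $A:M\to M$ be a homeomorphism topologically conjugate to $A_0$. The conjugacy carries the translation structure and its orientation to $M$. We denote the singular set by $\Sigma$. The horizontal and vertical leaves form the unstable and stable foliations $\cF^+$ and $\cF^-$, and the flat length along them is the Margulis length $\cL$.

We call $A$ a \emph{model} of $A_0$ if stable and unstable arcs with $\cL\leq1$ have uniformly bounded Riemannian length. This condition gives a meaning to the integrals and is used tacitly in \cite{Fo}. No smoothness of $A$ is required.

Let $A^\#=(A^{-1})^*$ act on $H^1(M,\C)=E^+\oplus E^0\oplus E^-$, where the summands correspond to the eigenvalues of modulus $>1$, $=1$ and $<1$. We write $c=c^++c^0+c^-$. An unstable arc $\gamma$, closed by a path of bounded length, has a Poincar\'e dual class $[\gamma]$, defined up to a bounded error.

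\subsection{Deviation of ergodic averages: general models}

For $s\geq1$ let $\|\cdot\|_{-s}$ be the norm dual to the $C^s$ norm on $1$-forms. Let $\cB^+$ be the equivariant map of \cite{Fo} from $E^+$ to closed currents; it is recalled in Section \ref{sec:disc}.

\begin{theorem}\label{thm:general}
For every model $A$ there is $C>0$ such that, for all $L\geq2$ and all unstable arcs $\gamma$ with $\cL(\gamma)\leq L$,
$$
\|\gamma-\cB^+([\gamma]^+)\|_{-1}\leq C(\log L)^{J+1}.
$$
\end{theorem}

In a Jordan basis of $E^+$, the current $\cB^+([\gamma]^+)$ is the main term of \cite[Theorem 1.1]{Fo}. To state lower bounds that hold for any choice of coefficients in that term, we set
$$
\cE_s(L)=\sup_{\cL(\gamma)\leq L}\ \inf_{c\in E^+}\|\gamma-\cB^+(c)\|_{-s},
\qquad
e(\eta,L)=\sup_{\cL(\gamma)\leq L}\Big|\int_\gamma\eta\Big| .
$$
A form $\eta$ is \emph{reduced} if $\cB^+(c)(\eta)=0$ for all $c\in E^+$. By duality, $\cE_s(L)$ is the supremum of $e(\eta,L)$ over reduced forms with $\|\eta\|_{C^s}\leq1$. The symbol $\asymp$ means that the ratio of the two sides is bounded above and below for all large values of the variable.

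\begin{theorem}\label{thm:examples}
Let $A_0$ be any linear map as above.
\begin{enumerate}
\item There is a model of $A_0$ which is a diffeomorphism of class $C^r$ for every $r<2$ and satisfies
$$
\cE_s(L)\asymp(\log L)^{J+1}\quad\text{for every }s\geq1 .
$$
Moreover, $\limsup_{L\to\infty}e(\eta,L)/(\log L)^{J+1}>0$ for some reduced form $\eta$ of class $C^\infty$.
\item Suppose that $J=0$, or that some neutral Jordan block of size $J$ has a root of unity as its eigenvalue. Then there is a model of $A_0$ which is an area-preserving $C^\infty$ diffeomorphism and satisfies, for every $s\geq1$ and all large $L$,
$$
\cE_s(L)\geq C_s^{-1}(\log L)^{J+1}(\log\log L)^{-2s-4}.
$$
\end{enumerate}
\end{theorem}

Thus Theorem \ref{thm:general} is optimal for every $A_0$ in the class of $C^r$ diffeomorphisms, $r>1$, considered in \cite{Fo}. For $J=0$ there are no neutral classes, and yet the remainder can be unbounded when both the map and the forms are $C^\infty$. We do not know whether $C^2$ diffeomorphisms attain the exponent $J+1$ in the case excluded from (2).

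\subsection{Deviation of ergodic averages: uniformly hyperbolic models}

\begin{definition}\label{def:UH}
A model $A$ is \emph{uniformly hyperbolic} if it is a $C^{1+\alpha}$ diffeomorphism of $M\setminus\Sigma$, for some $\alpha>0$, and the following holds.
\begin{enumerate}
\item Near each point of $\Sigma$, in a smooth complex coordinate $z$, the map $A$ is a lift by $\hat z=z^d$ of a germ of $C^{1+\alpha}$ diffeomorphism with a hyperbolic fixed point.
\item For a metric $g_0$ on $M\setminus\Sigma$ equal to $|d\hat z|^2$ near $\Sigma$, there is an invariant splitting of the tangent bundle with uniform expansion and contraction, and with angles bounded below.
\end{enumerate}
\end{definition}

On the torus these are the $C^{1+\alpha}$ Anosov diffeomorphisms, up to passing to a power to preserve orientations. In higher genus the class contains the linear maps and their $C^1$-small $C^{1+\alpha}$ perturbations supported away from $\Sigma$.

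\begin{theorem}\label{thm:sharp}
For every uniformly hyperbolic model,
$$
\cE_1(L)\asymp(\log L)^{J+1/2},\qquad \cE_s(L)\asymp(\log L)^J\quad\text{for all }s>1 .
$$
The upper bounds hold with the main term $\cB^+([\gamma]^+)$.
\end{theorem}

\begin{theorem}\label{thm:bounded}
Let $A$ be uniformly hyperbolic and let $s>1$. The map $\cB^+$ extends to an injective linear map $\cB$ from $E^+\oplus E^0$ to closed currents such that
$$
\|\gamma-\cB([\gamma]^++[\gamma]^0)\|_{-s}\leq C
$$
for all unstable arcs $\gamma$. For a form $\eta$ of class $C^s$, the following are equivalent:
\begin{enumerate}
\item the integrals of $\eta$ along unstable arcs are bounded;
\item $\cB(c)(\eta)=0$ for all $c\in E^+\oplus E^0$;
\item there is a H\"older function $u$ on $M$ such that $\int_\gamma\eta=u(z')-u(z)$ for every unstable arc $\gamma$ from $z$ to $z'$.
\end{enumerate}
\end{theorem}

\subsection{Deviation of ergodic averages: unstable flows}

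If $X$ is a vector field tangent to $\cF^+$ and $\hat X$ is a $1$-form with $\hat X(X)=1$, the ergodic integrals of a function $f$ are the integrals of $f\hat X$ along unstable arcs. We state what this gives for the flows of Giulietti and Liverani \cite{GL}.

\begin{corollary}\label{cor:torus}
Let $A$ be a $C^{1+\alpha}$ Anosov diffeomorphism of $\T^2$. Let $X$ be a continuous vector field tangent to $\cF^+$, with $\hat X(X)=1$ for a form $\hat X$ of class $C^s$, $s>1$. Let $h^X$ be its flow along the leaves and $\mu_X$ its invariant probability measure. Then, for all $z\in\T^2$ and $t\geq2$,
$$
\Big|\int_0^t f(h^X_u z)\,du-t\int f\,d\mu_X\Big|\leq C\|f\|_{C^1}\sqrt{\log t}.
$$
If $X$ is $C^1$, the order $\sqrt{\log t}$ is optimal. Every $f\in C^s$ of zero average is the derivative along $X$ of a H\"older function.
\end{corollary}

\begin{remark}[Comparison with results on the torus]\label{rem:torus}
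V.~Baladi \cite{Ba} obtained a bounded remainder and continuous solutions for $C^r$ Anosov maps and $C^{r-1}$ functions with $r$ sufficiently large. For $C^1$ functions, J.~Carrand \cite{Ca} derived the bound $O(\log t)$ from the Denjoy--Koksma inequality. For linear flows, the order $\sqrt{\log t}$ has a known counterpart: the bound of S.~Steinerberger \cite{St} on the Wasserstein distance of Kronecker sequences, which C.~Graham \cite{Gr} showed to be sharp. These two results concern Lebesgue measure, whereas the transverse measure of a non-linear Anosov map is in general singular.
\end{remark}

\begin{remark}[Comparison with results on linear maps]\label{rem:linear}
For linear pseudo-Anosov maps the cohomological equation is solved in \cite{MMY,MY,FGL}, so the new content of Theorem \ref{thm:bounded} is the non-linear case. Logarithmic factors due to Jordan blocks appear in \cite{Ad} for substitutions and in \cite{CF} for interval exchanges of periodic type. To our knowledge the exponent $J+1/2$ is new in higher genus even for linear maps.
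\end{remark}

Section \ref{sec:disc} expresses the remainder as a Birkhoff sum and proves Theorem \ref{thm:general}. Section \ref{sec:hom} reduces all lower bounds to the study of explicit test sums. Section \ref{sec:UH} treats uniformly hyperbolic models, and Section \ref{sec:ex} constructs the diffeomorphisms of Theorem \ref{thm:examples}.

\section{Discrepancy functions}\label{sec:disc}

Throughout, $T=A^{-1}$, and the constants $C>0$ and $\theta\in(0,1)$ may change from line to line. A \emph{segment} is a compact horizontal or vertical arc. A \emph{cycle} is a finite complex combination of oriented segments with zero boundary. A family of paths or cycles is \emph{bounded} if the number of segments, their flat lengths and their coefficients are bounded. Such a family is bounded in the norm $\|\cdot\|_{-1}$. Since $M$ is a finite union of flat rectangles, any two points are joined by a bounded path.

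We describe closed currents by their primitives. Let $\mathcal V$ be the space, modulo constants, of locally bounded Borel functions $f$ on the universal cover, defined off the lifts of finitely many segments, which every deck transformation changes by an additive constant. These constants are the periods of a class $[f]\in H^1(M,\C)$, and $[f]=0$ exactly when $f$ is a function on $M$. We set $A_*f=f\circ\tilde T$, where $\tilde T$ is a lift of $T$. Then $[A_*f]=A^\#[f]$.

Given a smooth partition of unity $(\psi_i)$ subordinate to discs, let
$$
\partial f(\eta)=\sum_i\int_M f\,d(\psi_i\eta),
$$
with any branch of $f$ in each term. If $\eta$ is closed, then $\partial f(\eta)=-\int[f]\wedge[\eta]$. In particular $\partial f$ is a closed current. If $f$ is a function on $M$, then $\partial f(\eta)=\int f\,d\eta$, and so
\begin{equation}\label{eq:L1}
\|\partial f\|_{-1}\leq C\inf_{a\in\C}\|f-a\|_{L^1(m)} .
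\end{equation}

The lift of a cycle $\tau$ bounds a locally constant function $W_\tau\in\mathcal V$, whose jumps are the coefficients of $\tau$. Segments are rectifiable, hence have zero area, and Green's formula gives $\partial W_\tau=\tau$. We have $W_{A\tau}=A_*W_\tau$, and $[\tau]:=[W_\tau]$ is the Poincar\'e dual class of $\tau$.

The next lemma is a version of \cite[Lemma 2.1]{Fo}.

\begin{lemma}\label{lem:rep}
There is a linear map $c\mapsto H_c\in\mathcal V$ such that $[H_c]=c$, each $H_c$ is locally H\"older for the flat metric, and the function
$$
F_c=A_*H_c-H_{A^\#c}
$$
on $M$ vanishes for $c\in E^+\oplus E^-$.
\end{lemma}

\begin{proof}
Choose a linear section $H'_c$ which is locally Lipschitz for the flat metric. Let $F'_c=A_*H'_c-H'_{A^\#c}$, normalized to vanish at a base point. For $c\in E^+$ put
$$
H_c=H'_c+\sum_{k\geq0}F'_{(A^\#)^{-k-1}c}\circ T^k .
$$
The $k$-th term has uniform norm $O(\theta^k)$ and Lipschitz constant $O(\lambda^k)$, so the sum is H\"older. Shifting the index gives $A_*H_c=H_{A^\#c}$. On $E^-$ we argue with $A^{-1}$, and on $E^0$ we keep $H'_c$.
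\end{proof}

We normalize $F_c$ to vanish at a base point, and set $\cB^+(c)=\partial H_c$ for $c\in E^+$. Up to the sign convention in Poincar\'e duality, these are the currents of \cite{Fo}. Indeed, those are also equivariant and have continuous primitives, and the difference $u_c$ of two such families of primitives satisfies $\operatorname{osc}u_c=\operatorname{osc}u_{(A^\#)^{-k}c}\to0$.

Let $\alpha_0\leq1$ be the H\"older exponent in Lemma \ref{lem:rep}. A function $\phi$ on $M$ is \emph{$K$-tame} if $|\phi|\leq K$ and there are at most $K$ segments, of length at most $K$, with the following property: $\phi$ has oscillation at most $K\delta^{\alpha_0}$ on every open rectangle which has sides at most $\delta\leq1$ and misses these segments.

The \emph{discrepancy function} of a cycle $\tau$ is $D_\tau=W_\tau-H_{[\tau]}$. It is a function on $M$, defined up to a constant. For $\tau$ in a bounded family, the functions $D_\tau$ can be normalized to be uniformly tame. This holds because $[\tau]$ is bounded and a generic bounded path crosses $\tau$ a bounded number of times.

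Let $\gamma$ be an unstable arc with $\cL(\gamma)\leq\lambda^n$. For $0\leq k\leq n$, let $\gamma_k$ be the cycle obtained by closing $T^k\gamma$ with a bounded path, and let $\gamma_k=0$ for $k>n$. Set
$$
\tau_k=\gamma_k-A\gamma_{k+1},\qquad c_k=[\gamma_k],
$$
so that $c_0=[\gamma]$.

\begin{lemma}\label{lem:renorm}
The cycles $\tau_k$ form a bounded family, and
\begin{equation}\label{eq:renorm}
W_{\gamma_0}=H_{c_0}+U,\qquad U=\sum_{k=0}^n\big(D_{\tau_k}+F_{c_{k+1}^0}\big)\circ T^k .
\end{equation}
Moreover $|c_k^0|\leq C(n+1)^J$, $|c_0^-|\leq C$ and $|(A^\#)^{-n}c_0^+|\leq C$.
\end{lemma}

\begin{proof}
For $k<n$ the long arcs cancel in $\tau_k$, and $\tau_n=\gamma_n$ is bounded. From $\gamma_k=\tau_k+A\gamma_{k+1}$ we get
$$
D_{\gamma_k}=D_{\tau_k}+F_{c_{k+1}}+D_{\gamma_{k+1}}\circ T,
$$
and \eqref{eq:renorm} follows by iteration. The bounds follow from $c_k=\sum_{j=k}^n(A^\#)^{j-k}[\tau_j]$, since $\|(A^\#)^j|_{E^0}\|\leq C(|j|+1)^{J-1}$ if $J\geq1$, and $E^0=0$ if $J=0$.
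\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $n=\lceil\log L/\log\lambda\rceil$. By Lemma \ref{lem:renorm},
\begin{equation}\label{eq:remainder}
\|\gamma-\cB^+(c_0^+)-\partial U\|_{-1}\leq C+\|\partial H_{c_0^0+c_0^-}\|_{-1}\leq Cn^J .
\end{equation}
Each term of $U$ is $O(n^J)$, so $\|\partial U\|_{-1}\leq Cn^{J+1}$ by \eqref{eq:L1}.
\end{proof}

The component of $c_0$ along the eigenvector of eigenvalue $\lambda$ is determined by the horizontal period of $\gamma_0$, which is $\cL(\gamma)+O(1)$. Together with the bound on $(A^\#)^{-n}c_0^+$, this gives the Jordan expansion of \cite{Fo} with bounded coefficients.

\section{Homoclinic loops and test sums}\label{sec:hom}

Fix a periodic point $o\notin\Sigma$ of period $q$. Its leaves $\cF^\pm(o)$ avoid $\Sigma$ and are dense. For a homoclinic point $w\in\cF^+(o)\cap\cF^-(o)$, let $\gamma_w^+$ be the unstable arc from $o$ to $w$ and $\gamma_w^-$ the stable arc from $w$ to $o$. Let $\mathcal Z_o$ be the complex span of the loops $\tau_w=\gamma_w^++\gamma_w^-$.

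A closed path with sides on $\cF^\pm(o)$ is the alternating sum of the loops $\tau_w$ over its corners. By density of the leaves, every cohomology class is therefore represented in $\mathcal Z_o$. For the same reason, every compact set has arbitrarily small neighbourhoods $P$ which are finite unions of polygons with $\partial P\in\mathcal Z_o$.

\begin{lemma}\label{lem:insert}
For $\tau\in\mathcal Z_o$ there are $K>0$ and a compact arc $\Theta\subset\cF^+(o)$ with the following property. For every large multiple $N$ of $q$, every $n$ and all $\epsilon_0,\dots,\epsilon_{n-1}\in\{0,1\}$, there are $K$-tame step functions $\chi_k$, supported within flat distance $K\lambda^{-N}$ of $\Theta$, such that
$$
\Gamma=\sum_{k<n}\epsilon_kA^{Nk}(\tau+\partial\chi_k)
$$
is a combination of at most $K$ loops, with coefficients bounded by $K$. Each of these loops consists of an unstable arc of length at most $K\lambda^{Nn}$ and a stable arc of length at most $K$. In particular,
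\begin{equation}\label{eq:insert}
|\Gamma(\eta)|\leq Ce(\eta,K\lambda^{Nn})+C\|\eta\|_{C^0}.
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may take $\tau=\tau_w$. We construct loops $\Gamma_n=0,\Gamma_{n-1},\dots,\Gamma_0=\Gamma$. Each will consist of an unstable arc starting at $o$ and a stable arc, of length at most $\cL(\gamma_w^-)+1$, returning to $o$.

The stable arc of $A^N\Gamma_{k+1}$ has length $O(\lambda^{-N})$. If $\epsilon_k=0$, let $\Gamma_k=A^N\Gamma_{k+1}$. If $\epsilon_k=1$, prolong the unstable arc of $A^N\Gamma_{k+1}$ by a parallel copy of $\gamma_w^+$. For large $N$ the two copies bound a thin rectangle $R_k$ without singularities. The new endpoint lies on $\cF^-(o)$, within distance $O(\lambda^{-N})$ of $w$ along that leaf, and we return from it to $o$ along the leaf. The resulting loop is $\Gamma_k=A^N\Gamma_{k+1}+\tau_w\pm\partial R_k$. Take $\chi_k=\pm1_{R_k}$ and $\Theta=\gamma_w^+$.
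\end{proof}

We now define the \emph{test sums} $S_n$. If $J=0$, we choose $P$ as above, apply Lemma \ref{lem:insert} to $\tau=\partial P$ with all $\epsilon_k=1$, and set
\begin{equation}\label{eq:S0}
S_n=\sum_{k<n}(1_P+\chi_k)\circ T^{Nk}.
\end{equation}
The set $P$ and the large integer $N$ will be chosen later. If $J\geq1$, we choose $\zeta$ with $|\zeta|=1$ and a class $c$ such that $v=(A^\#-\zeta)^{J-1}c$ is non-zero and $A^\#v=\zeta v$. We then set
\begin{equation}\label{eq:SJ}
S_n=\sum_{k<n}(n-k)^J\zeta^{-k}F_v\circ T^k .
\end{equation}

\begin{proposition}\label{prop:test}
For every $C^1$ form $\eta$ and all $n\geq1$,
\begin{equation}\label{eq:test}
\Big|\int S_n\,d\eta\Big|\leq Ce(\eta,\lambda^{Cn})+Cn^J\|\eta\|_{C^1}.
\end{equation}
For every $s\geq1$ we have
\begin{equation}\label{eq:test2}
\|\partial S_n\|_{-s}\leq C\cE_s(\lambda^{Cn})+Cn^J,
\end{equation}
and $\cE_s(L)\geq C^{-1}(\log L)^J$ for large $L$.
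\end{proposition}

\begin{proof}
For $J=0$, inequality \eqref{eq:test} is \eqref{eq:insert}. Let $J\geq1$ and take $\tau\in\mathcal Z_o$ with $[\tau]=c$. We have
$$
A^{Nk}(\tau+\partial\chi_k)=\partial A_*^{Nk}H_c+\partial\big((D_\tau+\chi_k)\circ T^{Nk}\big).
$$
Taking the supremum over all $(\epsilon_k)$ in \eqref{eq:insert} gives
\begin{equation}\label{eq:abs}
\sum_{k<n}|\partial A_*^{Nk}H_c(\eta)|\leq Ce(\eta,K\lambda^{Nn})+Cn\|d\eta\|_{C^0}+C\|\eta\|_{C^0}.
\end{equation}
Since $A_*^lH_c=H_{(A^\#)^lc}+\sum_{i<l}F_{(A^\#)^{l-i-1}c}\circ T^i$, we can write
$$
\sum_{k<n}\zeta^{-Nk}A_*^{Nk}H_c=H_b+\sum_{i<Nn}F_{b_i}\circ T^i,
$$
where $|b|\leq Cn^J$ and, by the binomial formula,
$$
b_i=\sum_{i/N<k<n}\zeta^{-Nk}(A^\#)^{Nk-i-1}c=\frac{(Nn-i)^J}{N\,J!}\,\zeta^{-i-J}v+O(n^{J-1}).
$$
Hence $\sum_iF_{b_i}\circ T^i$ is a fixed non-zero multiple of $S_{Nn}$, up to a uniform error $O(n^J)$. As $S_{n+1}-S_n=O(n^J)$, inequality \eqref{eq:test} follows from \eqref{eq:abs}.

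By Poincar\'e duality, every $C^s$ form $\eta$ becomes reduced after we subtract a smooth closed form of $C^s$ norm at most $C\|\eta\|_{C^1}$. This does not change $d\eta$, so \eqref{eq:test} implies \eqref{eq:test2}.

For the last statement with $J\geq1$, choose a reduced closed form $\eta$ with $\partial H_v(\eta)\neq0$. Then the left side of \eqref{eq:abs} is of order $n^J$, and $d\eta=0$. For $J=0$ it suffices to test with an exact form.
\end{proof}

The sums \eqref{eq:SJ} can be computed topologically. Write $H_v(\sigma)$ for the increment of $H_v$ along a path $\sigma$, so that $H_v(\sigma)=v(\sigma)$ when $\sigma$ is a loop. Since $F_v=A_*H_v-\zeta H_v$, for every path $\sigma$ from $z$ to $z'$ we have
\begin{equation}\label{eq:tele}
\sum_{k=i}^{j-1}\zeta^{-k-1}\big(F_v(T^kz')-F_v(T^kz)\big)=\zeta^{-j}H_v(T^j\sigma)-\zeta^{-i}H_v(T^i\sigma).
\end{equation}
Using $\sigma=\gamma_w^+$ for $k\geq0$ and $\sigma=-\gamma_w^-$ for $k<0$, we obtain
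\begin{equation}\label{eq:hom}
\sum_{k\in\Z}\zeta^{-k-1}\big(F_v(T^kw)-F_v(T^ko)\big)=-v(\tau_w).
\end{equation}
The loops $\tau_w$ span the homology, so $v(\tau_w)\neq0$ for some $w$.

\section{Uniformly hyperbolic models}\label{sec:UH}

In this section $A$ is uniformly hyperbolic. Fix a fine Markov partition into flat rectangles \cite[Expos\'e 10]{FLP}, and let $\xi_k(z)$ be the rectangle containing $T^kz$. Off countably many segments, this identifies $(M,T)$ with a mixing subshift of finite type $\Omega$. Let $\sA_i^j$ be the $\sigma$-algebra generated by $\xi_i,\dots,\xi_j$. For $i,j\geq0$, the cylinders of $\sA_{-i}^j$ are flat rectangles of width comparable to $\lambda^{-i}$ and height comparable to $\lambda^{-j}$.

We use the following properties of the Gibbs measure $\mu$ of a H\"older potential \cite[Chapter 1]{Bo}. Cylinders of length $j$ have measure in $(0,C\theta^j]$. The normalized transfer operator contracts H\"older functions of zero mean exponentially. Finally,
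\begin{equation}\label{eq:mix}
|\mu(Y\cap Y')-\mu(Y)\mu(Y')|\leq C\theta^k\mu(Y)\mu(Y')\qquad(Y\in\sA_{-\infty}^0,\ Y'\in\sA_k^\infty).
\end{equation}

\begin{lemma}\label{lem:gibbs}
There is a Gibbs measure $\mu$ with the following properties.
\begin{enumerate}
\item On $\sA_0^\infty$, the density $dm/d\mu$ is bounded below and belongs to $L^p(\mu)$ for some $p>1$.
\item If $s>1$ and $\phi$ is bounded and $\sA_0^\infty$-measurable, then
$$
\Big|\int\phi\circ T^k\,d\eta\Big|\leq C\theta^k\|\phi\|_\infty\|\eta\|_{C^s}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_0$ be the area of $g_0$. We use the absolute continuity theorem for $C^{1+\alpha}$ hyperbolic maps \cite[Chapter III]{Ma} in the following form. The holonomies inside a Markov rectangle have H\"older Jacobians. If the rectangle is parametrized by the product of one horizontal and one vertical fibre, then $m_0$ has a H\"older density with respect to the product of the $g_0$-arclengths. These Jacobians and densities are bounded above and below. The singularities do not affect the proof, which only compares orbits lying in common rectangles, where $A$ is uniformly $C^{1+\alpha}$ in the coordinate $\hat z$. Cylinders have exponentially small diameter, so H\"older functions on $M$ are H\"older on $\Omega$.

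Identify the one-sided shift, with coordinates $(\xi_k)_{k\geq0}$, with the union of the chosen vertical fibres, and let $\nu$ be their arclength. The shift has Jacobian $e^{-\varphi}$ with respect to $\nu$, where $\varphi$ is H\"older. For a H\"older function $\psi$, the image of $\psi m_0$ has a H\"older density with respect to $\nu$, of norm controlled by that of $\psi$. For $\psi=1$ this density is bounded below. Let $\mu$ be the Gibbs measure of $\varphi$. By the Ruelle--Perron--Frobenius theorem, $m_0$ and $\mu$ are comparable on $\sA_0^\infty$, and
$$
\int\phi\circ T^k\,\psi\,dm_0=\mu(\phi)\int\psi\,dm_0+O\big(\theta^k\|\phi\|_\infty\|\psi\|_{\text{H\"older}}\big).
$$

Finally $m=\varrho\,m_0$, where $\varrho$ is bounded below and is of order $|\hat z|^{2/d-2}$ near a singularity. Thus $\varrho\in L^p(m_0)$ for some $p>1$, which gives (1). For (2), recall that $\int d\eta=0$, and replace $\varrho$ by $\min(\varrho,e^{\epsilon k})$ with $\epsilon$ small. The error is exponentially small in $L^1(m_0)$, and the truncated function has Lipschitz norm $O(e^{C\epsilon k})$.
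\end{proof}

\begin{lemma}\label{lem:moments}
Let $\phi,\phi',\phi_k$ be $K$-tame, let $s>1$, and let $U=\sum_{k=0}^na_k\phi_k\circ T^k$ with $a_k\in\C$. With constants independent of the functions, of $n$ and of the $a_k$, we have:
\begin{enumerate}
\item $\|\partial(\phi\circ T^k)\|_{-s}\leq C\theta^k$ and $|\operatorname{Cov}_\mu(\phi\circ T^k,\phi')|\leq C\theta^k$;
\item $\|U-m(U)\|_{L^4(m)}\leq C(\sum|a_k|^2)^{1/2}$;
\item $\|U-m(U)\|_{L^2(m)}\geq C^{-1}\|U-\mu(U)\|_{L^2(\mu)}-C\max|a_k|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi^{(j)}$ be constant on each cylinder of $\sA_{-j}^j$, equal there to one of the values of $\phi$. A horizontal segment of bounded length meets a bounded number of cylinders of $\sA_0^j$, and a vertical one meets a bounded number of cylinders of $\sA_{-j}^0$. Hence $|\phi-\phi^{(j)}|\leq C\theta^j+C1_{Y_j}$, with $Y_j\in\sA_{-j}^j$ and $\mu(Y_j)\leq C\theta^j$. By Lemma \ref{lem:gibbs}(1) and H\"older's inequality, for every $p<\infty$ and all $k\geq j$,
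\begin{equation}\label{eq:approx}
\|\phi-\phi^{(j)}\|_{L^p(\mu)}+\|(\phi-\phi^{(j)})\circ T^k\|_{L^p(m)}\leq C\theta^j,
\end{equation}
where $\theta$ depends on $p$. With $j=\lfloor k/3\rfloor$, assertion (1) follows from Lemma \ref{lem:gibbs}(2) and \eqref{eq:mix}.

The function $U'=\sum a_k\phi_k^{(k)}\circ T^k$ is $\sA_0^\infty$-measurable. By \eqref{eq:approx} it differs from $U$ by $O(\max|a_k|)$ in every $L^p(m)$ and $L^p(\mu)$. Lemma \ref{lem:gibbs}(1) now gives (3), and reduces (2) to the same estimate in $L^p(\mu)$ for a large $p$.

Let $\pi_l=\mathbb E_\mu(\cdot|\sA_{-\infty}^l)-\mathbb E_\mu(\cdot|\sA_{-\infty}^{l-1})$. Then $\|\pi_l\phi\|_{L^p(\mu)}\leq C\theta^{|l|}$. For $l>0$ this follows from \eqref{eq:approx} with $j=l-1$. For $l<0$ it follows from \eqref{eq:approx} with $j=\lfloor|l|/2\rfloor$ and from \eqref{eq:mix}. In the decomposition
$$
U-\mu(U)=\sum_{l\in\Z}\sum_ka_k(\pi_l\phi_k)\circ T^k,
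$$
each inner sum is a sum of martingale differences. By Burkholder's inequality its norm in $L^p(\mu)$ is at most $C\theta^{|l|}(\sum|a_k|^2)^{1/2}$. Summing over $l$ proves (2).
\end{proof}

The following inequality serves as a converse to \eqref{eq:L1}.

\begin{lemma}\label{lem:interp}
For every bounded function $U$ on $M$ with $m(U)=0$,
$$
\|U\|_{L^2(m)}^3\leq C\|\partial U\|_{-1}\|U\|_{L^4(m)}^2 .
$$
\end{lemma}

\begin{proof}
By elliptic regularity there is a form $\eta$ with $d\eta=\bar U\,dm$ and $\|\eta\|_{W^{1,4}}\leq C\|U\|_4$. We apply Lipschitz truncation \cite[\S6.6.3]{EG}: for every $t>0$ there is a form $\eta_t$, of Lipschitz norm at most $Ct$, which equals $\eta$ outside a set $Y$ with $m(Y)\leq Ct^{-4}\|\eta\|_{W^{1,4}}^4$. Then
$$
\|d(\eta-\eta_t)\|_2\leq m(Y)^{1/4}\|U\|_4+Ct\,m(Y)^{1/2}\leq Ct^{-1}\|U\|_4^2 .
$$
Mollifying $\eta_t$ shows that $|\int U\,d\eta_t|\leq Ct\|\partial U\|_{-1}$. Therefore
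$$
\|U\|_2^2=\int U\,d\eta\leq Ct\|\partial U\|_{-1}+Ct^{-1}\|U\|_2\|U\|_4^2,
$$
and we choose $t=2C\|U\|_4^2/\|U\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
For $c\in E^+\oplus E^0$ set
$$
\cB(c)=\partial H_c+\sum_{k\geq0}\partial\big(F_{(A^\#)^{-k-1}c}\circ T^k\big).
$$
By Lemma \ref{lem:moments}(1) the series converges in the norm $\|\cdot\|_{-s}$. The map $\cB$ extends $\cB^+$. It is injective because $\cB(c)$ and $\partial H_c$ agree on closed forms. By \eqref{eq:renorm},
\begin{equation}\label{eq:bounded}
\gamma_0-\cB(c_0^++c_0^0)=\partial H_{c_0^-}+\sum_{k\geq0}\partial\big((D_{\tau_k}+F_{e_k})\circ T^k\big),
\end{equation}
where
$$
e_k=c_{k+1}^0-(A^\#)^{-k-1}c_0^0=-\sum_{j\leq k}(A^\#)^{j-k-1}[\tau_j]^0 .
$$
Since $|e_k|\leq C(k+1)^J$, the $k$-th term of the series has norm $O((k+1)^J\theta^k)$. This proves the first assertion.

Assume (2). Suppose that the endpoints of $\gamma$ are within flat distance $\lambda^{-2l}$, and close $\gamma$ by a bounded path of flat length $O(\lambda^{-2l})$. By hyperbolicity this path has Riemannian length $O(\theta^l)$. We may choose $n\geq l$ and $\gamma_k=T^k\gamma_0$ for $k\leq l$. Then $\tau_k=0$ and $e_k=0$ for $k<l$, and $|c_0^-|\leq C\theta^l$. So \eqref{eq:bounded} gives $|\int_\gamma\eta|\leq C\theta^l$.

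It follows that a primitive of $\eta$ along the dense leaf $\cF^+(o)$ extends to a function $u$ on $M$ which is H\"older for the flat metric. It is also H\"older for the Riemannian metric, since the conjugacy is bi-H\"older. Any unstable arc is a limit of parallel arcs of $\cF^+(o)$, and the integrals converge by Green's formula. This proves (3), and (3) clearly implies (1).

Assume (1), and let $\tau\in\mathcal Z_o$ have class $c\in E^+\oplus E^0$. By the first assertion and Lemma \ref{lem:insert}, the sums $\sum_{k<n}\epsilon_k\cB((A^\#)^{Nk}c)(\eta)$ are bounded, uniformly in $n$ and $(\epsilon_k)$. Hence $\cB((A^\#)^{Nk}c)(\eta)\to0$. This sequence is an exponential polynomial in $k$ whose bases have modulus at least one, so it vanishes identically. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $s>1$, the upper bound follows from Theorem \ref{thm:bounded} and $|c_0^0|\leq C(n+1)^J$, and the lower bound is in Proposition \ref{prop:test}.

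For $s=1$, the terms of $U$ in \eqref{eq:renorm} are uniformly tame after division by $(n+1)^J$. By \eqref{eq:L1} and Lemma \ref{lem:moments}(2), $\|\partial U\|_{-1}\leq Cn^{J+1/2}$. The upper bound then follows from \eqref{eq:remainder}.

For the lower bound it suffices to prove that
\begin{equation}\label{eq:var}
\operatorname{Var}_\mu(S_n)\geq C^{-1}n^{2J+1}\quad\text{for large }n.
\end{equation}
Indeed, by Lemma \ref{lem:moments} the norms of $S_n-m(S_n)$ in $L^2(m)$ and $L^4(m)$ are then both of order $n^{J+1/2}$. Lemma \ref{lem:interp} gives $\|\partial S_n\|_{-1}\geq C^{-1}n^{J+1/2}$, and we conclude by \eqref{eq:test2}.

Let $J=0$, and take for $P$ a small rectangle, so that $0<\mu(P)<1$. The functions $1_P+\chi_k$ are tame uniformly in $N$. Since $\mu(\Theta)=0$, the norms $\|\chi_k\|_{L^2(\mu)}$ tend to zero uniformly as $N\to\infty$. By Lemma \ref{lem:moments}(1), for large $N$,
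$$
\operatorname{Var}_\mu(S_n)\geq n\big(\tfrac12\operatorname{Var}_\mu(1_P)-C\theta^N\big).
$$
Fixing $N$ large enough proves \eqref{eq:var}.

Let $J\geq1$. We use a twisted form of the classical decomposition of Sinai and Gordin. Let $\mathsf r:\Omega\to\Omega$ replace the negative coordinates by an admissible sequence depending only on $\xi_0$. The function
$$
G_1=\sum_{k\geq0}\zeta^{-k}\big(F_v\circ T^k-F_v\circ T^k\circ\mathsf r\big)
$$
is H\"older on $\Omega$, as in \cite[Lemma 1.6]{Bo}, and we subtract its mean. Then $F_1=F_v-\mu(F_v)-G_1+\zeta^{-1}G_1\circ T$ has zero mean and depends only on the non-negative coordinates. Let $\mathcal P$ be the normalized transfer operator, and let $G=G_1-\sum_{k\geq1}\zeta^k\mathcal P^kF_1$. We obtain
$$
F_v-\mu(F_v)=\Phi+G-\zeta^{-1}G\circ T,
$$
where $G$ and $\Phi$ are H\"older on $\Omega$, $\Phi$ is $\sA_0^\infty$-measurable, and $\mathcal P\Phi=0$. The functions $\Phi\circ T^k$ are orthogonal in $L^2(\mu)$. Summation by parts gives
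$$
S_n-\mu(S_n)=\sum_{k<n}(n-k)^J\zeta^{-k}\Phi\circ T^k+O(n^J).
$$
So \eqref{eq:var} holds unless $\Phi=0$ almost everywhere, in which case $\Phi\equiv0$ by continuity. To exclude this, choose $o$ with orbit in the interior of the Markov rectangles. The itineraries of $o$ and of any homoclinic point $w$ then agree at all large positive and negative times. If $\Phi\equiv0$, the sum in \eqref{eq:hom} telescopes to zero for every $w$, which contradicts $v\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
Here $J=0$ and $\dim E^+=1$, and a long orbit of duration $t$ has Margulis length comparable to $t$. The integral of $\hat X$ along such an orbit is $t$, so $\hat X$ is not reduced, by Theorem \ref{thm:sharp}. Hence $(f-a)\hat X$ is reduced for a constant $a$ with $|a|\leq C\|f\|_{C^1}$. Theorem \ref{thm:sharp} gives the estimate with $a$ in place of the average, and this forces $a=\int f\,d\mu_X$. If $X$ is $C^1$, a reduced $C^1$ form $\eta$ has the same integrals as the $C^1$ function $\eta(X)$, which gives optimality. The last statement follows from Theorem \ref{thm:bounded}.
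\end{proof}

\section{Extremal diffeomorphisms}\label{sec:ex}

We obtain the models of Theorem \ref{thm:examples} by modifying $A_0$. In this section $(x,y)$ are the flat coordinates of $A_0$, and $T_0=A_0^{-1}$. The functions $H_v$, $F_v$ and $S_n$ of a modified map $A$ refer, as before, to the translation structure carried by its conjugacy. All our maps are isotopic to $A_0$, so $\zeta$ and $v$ can be fixed in advance.

\subsection{Slowing down}

We use the slow-down of Katok \cite{Ka} and Gerber--Katok \cite{GK}, with a flat profile. The conjugacy is proved with a Lyapunov quadratic form, following Lewowicz and Lima de S\'a \cite{LL}.

Let $\Pi\supset\Sigma$ be a finite $A_0$-invariant set. Near $p\in\Pi$ let $(t,\vartheta)$ be flat polar coordinates, with total angle $2\pi d$. There $A_0$ is the time-one map of $V=\log\lambda\,(x\partial_x-y\partial_y)$, followed by an isometry onto a neighbourhood of $A_0p$. We replace $V$ by $\Psi(t)V$. Here $\Psi$ is smooth, positive and non-decreasing on $(0,\infty)$, equals $1$ for $t\geq t_0$ with $t_0$ small, and equals $t^2\log^5(1/t)$ near $0$. The new map is isotopic to $A_0$ relative to $\Pi$.

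We give $M$ the flat smooth structure outside $\Pi$, and near $p$ the chart
$$
z=\rho e^{i\vartheta/d},\qquad\rho=\log^{-2}(1/t).
$$
In this chart the isometries are rotations, and
$$
\Psi V=(\log\lambda)\,\rho^{-5/2}e^{-2\rho^{-1/2}}\big(2\rho^{3/2}\cos2\vartheta\,\partial_\rho-\sin2\vartheta\,\partial_\vartheta\big).
$$
This vector field is $C^\infty$ and has size $O(e^{-|z|^{-1/2}})$. The new map is therefore a $C^\infty$ diffeomorphism. It preserves the measure $dx\,dy/\Psi$, which equals $\frac12\rho\,d\rho\,d\vartheta$ near $p$ and is thus a smooth positive area.

For nearby points $\ba,\bb$, let $\Delta x$ and $\Delta y$ be the total variations of $x$ and $y$ along the flat geodesic joining them. The function $Q(\ba,\bb)=(\Delta x)^2-(\Delta y)^2$ is continuous. For $\ba\neq\bb$ it increases strictly under $A_0$, and also under the flow of $\Psi V$. Indeed, if the geodesic is straight, we develop it in the plane with $p$ at the origin and find
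$$
\dot Q=2\log\lambda\,\big\langle\Psi(|\ba|)\ba-\Psi(|\bb|)\bb,\ \ba-\bb\big\rangle>0,
$$
because $\Psi$ is positive and non-decreasing. If the geodesic passes through $p$, then $\Delta x=|x(\ba)|+|x(\bb)|$ and $\Delta y=|y(\ba)|+|y(\bb)|$, and again $\dot Q>0$. The two expressions for $Q$ agree at the transition between these cases.

\begin{lemma}\label{lem:conj}
Let $A$ be a homeomorphism isotopic to $A_0$. Suppose that, for some $l\geq1$, we have $Q(A^l\ba,A^l\bb)>Q(\ba,\bb)$ for all distinct, sufficiently close points $\ba,\bb$. Then $A$ is a model of $A_0$ for the above smooth structure.
\end{lemma}

\begin{proof}
Suppose that the backward orbits of two distinct points stay close. Then $Q$ is monotone and bounded along them, so its increments tend to zero. By compactness and strict monotonicity the distance between the orbits tends to zero, and hence $Q(\ba,\bb)>0$. In the same way, $Q(\ba,\bb)<0$ if the forward orbits stay close. Thus $A$ is expansive.

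An expansive homeomorphism of a closed orientable surface is conjugate to a pseudo-Anosov or a linear Anosov map \cite{Hi,Le}. Homotopic maps of this kind are conjugate \cite[Expos\'e 12]{FLP}. So $A$ is conjugate to $A_0$.

On a short unstable arc of $A$ we have $Q>0$ for all pairs of distinct points. On each piece of the arc outside $\Pi$, the coordinate $x$ is therefore monotone and $|dy|\leq|dx|$. Near $\Pi$ we have $t\geq|x|$ and $|dz|\leq C|d(x+iy)|/(t\log^2(1/t))$. Since $1/(|x|\log^2|x|)$ is integrable at $0$, short unstable arcs have uniformly bounded length. Stable arcs are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(2)]
Let $A$ be the slowed-down map, which is a model by Lemma \ref{lem:conj}, and let $\delta_n=\frac18(\log n)^{-2}$. On $\{|z|\leq2\delta_n\}$ the vector field $\Psi V$ is $O(n^{-2})$. So for large $n$, a point of the disc $\{|z|\leq\delta_n\}$ about $p\in\Pi$ stays within $2\delta_n$ of the orbit of $p$ for a time $Cn$. We now choose $\Pi$ and two points $p,p'\in\Pi$.

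If $J=0$, let $p$ and $p'$ belong to distinct periodic orbits, both contained in $\Pi$. Take $o$ outside these orbits. Let $P$ be a neighbourhood of the first orbit whose closure misses the second. The arc $\Theta$ misses both orbits, so for large $N$ all the $\chi_k$ vanish on a fixed neighbourhood of them. Hence $S_n=n$ on the disc of radius $\delta_n$ about $p$, and $S_n=0$ on the disc about $p'$.

If $J\geq1$, take $\zeta$ to be a root of unity and choose $q$ with $\zeta^q=1$. By \eqref{eq:hom}, applied to $A_0$, the function $\sum_{k<q}\zeta^{-k}F_v\circ T_0^k$ is not cohomologous to a constant over $T_0^q$. By Liv\v sic's theorem \cite[Theorem 1.28]{Bo}, it has different averages on the orbits of two periodic points $p,p'$. By \eqref{eq:tele} this means that $v(T_0^N\sigma-\sigma)\neq0$, where $N\in q\Z$ is a common period and $\sigma$ joins $p$ to $p'$. We include both orbits in $\Pi$. Since $A$ is isotopic to $A_0$ relative to $\Pi$, we also have $v(T^N\sigma-\sigma)\neq0$. Applying \eqref{eq:tele} to $A$ gives $|S_n(p')-S_n(p)|\asymp n^{J+1}$. By uniform continuity of $F_v$, the oscillation of $S_n$ on each of the two discs is $o(n^{J+1})$.

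In both cases, let $d\eta$ be the difference of two bump forms of unit mass supported in these discs, with $\|\eta\|_{C^s}\leq C\delta_n^{-s-2}$. Then $\|\partial S_n\|_{-s}\geq C^{-1}n^{J+1}\delta_n^{s+2}$, and \eqref{eq:test2} concludes the proof.
\end{proof}

\subsection{Denjoy sets of positive area}

We now arrange that two sets of positive area have backward orbits governed by irrational rotations. If $J\geq1$, the rotation numbers are chosen in resonance with $\zeta$.

\begin{proof}[Proof of Theorem \ref{thm:examples}(1)]
\emph{Step 1: a family of disjoint segments.} Let $b=2\lambda/(\lambda-1)$. Choose a periodic point $o\notin\Sigma$ of $A_0$ whose least period $q$ satisfies $\lambda^q>b$, and also $\zeta^q=1$ if $J\geq1$ and $\zeta$ is a root of unity. This is possible because all large least periods occur. In coordinates centred at $o$, choose homoclinic points $w_\pm=(0,\pm\delta_\pm)$ of $A_0$. If $J\geq1$ we require $v(\tau_{w_+})\neq0$, reversing both coordinates if necessary. Replacing $w_\pm$ by their images under powers of $A_0^q$, we can make $\delta_\pm$ as small as we wish.

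Fix small numbers $a<a'<\lambda a$ such that the orbits of $w_\pm$ miss $\{a\leq|x|\leq a',\,y=0\}$. Let
$$
B=[-a',a']\times[-b\delta_-,b\delta_+],
$$
and let $\Delta_0,\Delta_+,\Delta_-$ be the horizontal fibres of $B$ through $o,w_+,w_-$. For small $\delta_\pm$, each $\Delta_*$ first returns to $B$ under $T_0$ at a time $N_*\in q\Z$, with $N_0=q$, and
$$
T_0^{N_*}\Delta_*\subset(-a,a)\times\{0\}.
$$
Indeed, as long as the iterates of $\Delta_\pm$ follow the orbit of $o$, they miss $B$ because $\lambda^q>b$. The remaining iterates, up to the return, shrink to fixed points of the homoclinic orbits as $\delta_\pm\to0$, and only the last of these points lies in $\Delta_0$. Since the $N_*$ are first return times, the segments $T_0^j\Delta_*$ with $0<j<N_*$ are pairwise disjoint and disjoint from $B$.

\smallskip
\emph{Step 2: a one-sided Denjoy map.} Let $\beta\in(0,1)$ be irrational. In $[0,1]$, replace each point $\{-(j+1)\beta\}$, $j\geq0$, by a gap $G_j$ of length $\ell_j=1/((j+2)\log^2(j+2))$. We obtain an interval $I$, in which the complement of the open gaps is a Cantor set $\mathsf C$ of measure one. The gap $G_0$ separates $I$ into intervals $I_0<I_1$.

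The rotation by $\beta$ lifts to a map $f_0:I_0\cup I_1\to I$ which is increasing on each piece and sends $G_{j+1}$ onto $G_j$. We take $f_0'=1$ on $\mathsf C$, and
$$
f_0'=1+6u(1-u)(\ell_j/\ell_{j+1}-1)\quad\text{on }G_{j+1},
$$
where $u\in[0,1]$ is the affine coordinate of the gap. Since $\ell_j/\ell_{j+1}-1=O(1/j)=O(\ell_j^{\,r-1})$, the map $f_0$ is $C^r$ for every $r<2$.

\smallskip
\emph{Step 3: the surgery.} Fix irrational numbers $\beta_\pm$, to be specified in Step 5, and a small $\epsilon>0$. Place a rescaled copy $I^+$ of the interval associated with $\beta_+$ in $[\epsilon,2\epsilon]$. Place a rescaled and reflected copy $I^-$ of the one associated with $\beta_-$ in $[-2\epsilon,-\epsilon]$. Choose a function $f$ on $[-b\delta_-,b\delta_+]$, of class $C^r$ for all $r<2$, such that
$$
f(0)=0,\qquad f=f_0\ \text{ on }I_0^\pm,\qquad f=f_0\pm\lambda\delta_\pm\ \text{ on }I_1^\pm,
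$$
$f(y)=\lambda y$ near the endpoints, and $f'>1$ outside the Cantor sets $\mathsf C^\pm$. This is possible because each remaining interval is shorter than its prescribed image. For the two outer intervals this follows from $\lambda(b-1)>b$.

Let $0\leq g\leq1$ be a smooth function which equals $1$ exactly on $[-a,a]$ and vanishes near $\pm a'$. On $B$, with target coordinates centred at $T_0o$, set
\begin{equation}\label{eq:surgery}
T(x,y)=(x/\lambda,\,Y(x,y)),\qquad Y(x,y)=\lambda y+g(x)(f(y)-\lambda y).
\end{equation}
Around each segment $T_0^j\Delta_*$, $0<j<N_*$, take a box of height $O(\epsilon)$. These thin boxes and $B$ are disjoint for small $\epsilon$. On each thin box use \eqref{eq:surgery} again, in coordinates centred at the midpoint of the segment and at its image. There we take the cutoff $g(\lambda^jx)$, and a smooth function $f$ such that $f(y)=y$ for $|y|\leq2\epsilon$, $f'>1$ elsewhere, and $f(y)=\lambda y$ near the endpoints. Outside the boxes let $T=T_0$.

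The point $o$ keeps its periodic orbit. The sets $Z_\pm=[-a,a]\times\mathsf C^\pm$ have positive area. The first return map of $T$ to $B$ sends each of them into itself and acts on $y$ by $f_0$. The return time is $q$ if $y\in I_0^\pm$, and $N_\pm$ if $y\in I_1^\pm$. We call the latter returns \emph{excursions}.

\smallskip
\emph{Step 4: the conjugacy.} In each box $Y_y-1\geq(\lambda-1)(1-g)$. Since $(g')^2\leq C(1-g)$, it follows that $Y_x^2\leq C(Y_y-1)$. By the Cauchy--Schwarz inequality, the averages $\bar Y_x,\bar Y_y$ over a short straight segment $[\ba,\bb]$ satisfy the same inequality. Thus for $Q=K(\Delta x)^2-(\Delta y)^2$ with $K$ large,
$$
Q(\ba,\bb)-Q(T\ba,T\bb)\geq\tfrac12(\bar Y_y^2-1)(\Delta y)^2+(\Delta x)^2 .
$$
For $\ba\neq\bb$, the right side vanishes only if the segment is vertical and $g=f'=1$ on it. This cannot happen in $B$, where $f'=1$ only on Cantor sets. If it happens in a thin box, then $T$ carries the segment through the following thin boxes into $B$ in fewer than $\max N_*$ steps.

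Now multiply the coordinate $x$ by $\sqrt K$, which keeps $A_0$ linear and gives $Q$ its previous form. Slow down near $\Pi=\Sigma$, away from all the boxes. Lemma \ref{lem:conj} applies with $l=\max N_*+1$. So the inverse $A$ of the resulting map $T$ is a model of $A_0$, and it is a diffeomorphism of class $C^r$ for all $r<2$.

\smallskip
\emph{Step 5: the test sums.} Put $\hat S_n=S_n/n$ if $J=0$, and $\hat S_n=(S_n-S_n(o))/n^{J+1}$ if $J\geq1$. These functions are uniformly bounded. We claim that, for suitable choices, they converge almost everywhere on $Z_+$ and on $Z_-$, and that the moduli of the limits are two different constants.

Let $J=0$, and take any $\beta_\pm$. The sets $\hat Z_\pm=\bigcup_{k\geq0}T^kZ_\pm$ are compact and disjoint. The sets $\Lambda_\pm=\bigcap_kT^k\hat Z_\pm$ are compact and invariant, and they attract the $T$-orbits of $Z_\pm$. They contain no periodic point, since $\beta_\pm$ are irrational, so they miss the unstable leaf of every periodic point. In \eqref{eq:S0} let $P$ be a neighbourhood of $\Lambda_+$ whose closure misses $\Lambda_-$. For large $N$, all the $\chi_k$ vanish on a fixed neighbourhood of $\Lambda_+\cup\Lambda_-$. Hence $\hat S_n\to1$ on $Z_+$ and $\hat S_n\to0$ on $Z_-$.

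Let $J\geq1$. For $z\in B$ let $\sigma(z)$ be the straight path in $B$ from $o$ to $z$. Suppose that $z\in Z_\pm$ has return time $i$, and consider the loop $T^i\sigma(z)-\sigma(T^iz)$. In the universal cover, the surgery preserves each lifted box, so the lifted orbit of $z$ follows the iterates of a lift of $\Delta_0$ or $\Delta_\pm$. The loop is therefore null-homotopic if $i=q$, and it is homotopic to $\tau'_\pm=-T_0^{N_\pm}\tau_{w_\pm}$ for an excursion. Let $k_1<k_2<\cdots$ be the times at which the excursions of $z$ end. Applying \eqref{eq:tele} between consecutive returns, we get
\begin{equation}\label{eq:exc}
\sum_{k<n}\zeta^{-k-1}\big(F_v(T^kz)-F_v(T^ko)\big)=v(\tau'_\pm)\sum_{k_j\leq n}\zeta^{-k_j}+O(1).
\end{equation}

Let $t\in[0,1]$ be the point under the vertical coordinate of $z$ in the blow-up of Step 2. Apart from countably many values of $t$, the $j$-th excursion is the return number $\lceil(j-t)/\beta_\pm\rceil$. Hence
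$$
\frac{k_j}{q}=j\kappa_\pm-\frac{t}{\beta_\pm}+\Big\{\frac{t-j}{\beta_\pm}\Big\},\qquad\kappa_\pm=\frac1{\beta_\pm}+\frac{N_\pm}{q}-1 .
$$
Write $\zeta^q=e^{i\omega}$ with $|\omega|\leq\pi$. By our choice of $q$, either $\omega=0$ or $\omega/2\pi$ is irrational. In both cases there are arbitrarily large irrational numbers $\kappa_\pm$ with $\omega\kappa_\pm\in2\pi\Z$, and we use them to define $\beta_\pm$. Then
$$
\zeta^{-k_j}=e^{i\omega t/\beta_\pm}\,e^{-i\omega\{(t-j)/\beta_\pm\}} .
$$
The fractional parts are equidistributed. So \eqref{eq:exc} and summation by parts show that $\hat S_n(z)$ converges to a limit of modulus
$$
\frac{|v(\tau_{w_\pm})|}{(J+1)\,q\,\kappa_\pm}\,\Big|\int_0^1e^{-i\omega u}\,du\Big| .
$$
The integral is non-zero and $v(\tau_{w_+})\neq0$. The claim follows if we choose $\kappa_-$ much larger than $\kappa_+$.

\smallskip
\emph{Step 6: conclusion.} By the claim, no weak-$*$ limit point of $(\hat S_n)$ in $L^\infty(m)$ is constant. Every subsequence therefore has a further subsequence along which $\int\hat S_n\,d\eta$ tends to a non-zero limit, for some $C^\infty$ form $\eta$. After subtracting a closed form we may assume that $\eta$ is reduced, and \eqref{eq:test} gives the assertion on $e(\eta,L)$. The same fact gives $\liminf\|\partial\hat S_n\|_{-s}>0$ for every $s\geq1$. Hence $\cE_s(L)\geq C^{-1}(\log L)^{J+1}$ by \eqref{eq:test2}. The reverse inequality is Theorem \ref{thm:general}.
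\end{proof}

\begin{thebibliography}{MMY}

\bibitem[Ad]{Ad} B.~Adamczewski, Symbolic discrepancy and self-similar dynamics, {\it Ann. Inst. Fourier} \textbf{54} (2004), 2201--2234.

\bibitem[Ba]{Ba} V.~Baladi, There are no deviations for the ergodic averages of Giulietti--Liverani horocycle flows on the two-torus, {\it Ergodic Theory Dynam. Systems} \textbf{42} (2022). arXiv:1907.03453.

\bibitem[Bo]{Bo} R.~Bowen, {\it Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. \textbf{470}, Springer, 1975.

\bibitem[Ca]{Ca} J.~Carrand, Logarithmic bounds for ergodic sums of certain flows on the torus: a short proof. arXiv:2012.07481.

\bibitem[CF]{CF} J.-P.~Conze \& K.~Fr\k{a}czek, Cocycles over interval exchange transformations and multivalued Hamiltonian flows, {\it Adv. Math.} \textbf{226} (2011), 4373--4428.

\bibitem[EG]{EG} L.~C.~Evans \& R.~F.~Gariepy, {\it Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

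\bibitem[FLP]{FLP} A.~Fathi, F.~Laudenbach \& V.~Po\'enaru, Travaux de Thurston sur les surfaces, {\it Ast\'erisque} \textbf{66--67} (1979).

\bibitem[FGL]{FGL} F.~Faure, S.~Gou\"ezel \& E.~Lanneau, Ruelle spectrum of linear pseudo-Anosov maps, {\it J. \'Ec. polytech. Math.} \textbf{6} (2019), 811--877.

\bibitem[Fo]{Fo} G.~Forni, On the equidistribution of unstable curves for pseudo-Anosov diffeomorphisms of compact surfaces, {\it Ergodic Theory Dynam. Systems} \textbf{42} (2022). arXiv:2007.03144.

\bibitem[GK]{GK} M.~Gerber \& A.~Katok, Smooth models of Thurston's pseudo-Anosov maps, {\it Ann. Sci. ENS} \textbf{15} (1982), 173--204.

\bibitem[GL]{GL} P.~Giulietti \& C.~Liverani, Parabolic dynamics and anisotropic Banach spaces, {\it J. Eur. Math. Soc.} \textbf{21} (2019), 2793--2858.

\bibitem[Gr]{Gr} C.~Graham, Irregularity of distribution in Wasserstein distance. arXiv:1910.14181.

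\bibitem[Hi]{Hi} K.~Hiraide, Expansive homeomorphisms of compact surfaces are pseudo-Anosov, {\it Osaka J. Math.} \textbf{27} (1990), 117--162.

\bibitem[Ka]{Ka} A.~Katok, Bernoulli diffeomorphisms on surfaces, {\it Ann. of Math.} \textbf{110} (1979), 529--547.

\bibitem[Le]{Le} J.~Lewowicz, Expansive homeomorphisms of surfaces, {\it Bol. Soc. Brasil. Mat.} \textbf{20} (1989), 113--133.

\bibitem[LL]{LL} J.~Lewowicz \& E.~Lima de S\'a, Analytic models of pseudo-Anosov maps, {\it Ergodic Theory Dynam. Systems} \textbf{6} (1986), 385--392.

\bibitem[Ma]{Ma} R.~Ma\~n\'e, {\it Ergodic Theory and Differentiable Dynamics}, Springer, 1987.

\bibitem[MMY]{MMY} S.~Marmi, P.~Moussa \& J.-C.~Yoccoz, The cohomological equation for Roth-type interval exchange maps, {\it J. Amer. Math. Soc.} \textbf{18} (2005), 823--872.

\bibitem[MY]{MY} S.~Marmi \& J.-C.~Yoccoz, H\"older regularity of the solutions of the cohomological equation for Roth type interval exchange maps, {\it Comm. Math. Phys.} \textbf{344} (2016), 117--139.

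\bibitem[St]{St} S.~Steinerberger, Wasserstein distance, Fourier series and applications. arXiv:1803.08011.

\end{thebibliography}
\end{document}
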